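# A direct proof of the Laca–Larsen theorem on Hecke algebras of semidirect products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laca and Larsen realised the Hecke algebra of a semidirect product as a semigroup crossed product. We give a short, self-contained proof in which one explicit formula verifies the universal property directly. It needs no basis of monomials and no structure theory of crossed products. The accompanying basis statement needs a scalar correction: we prove the corrected form and determine exactly when the original form holds. The argument also covers non-split extensions. Finally, we show that one implication in the C\*-algebraic corollary of the original preprint is false.

## 1. The theorem

For a subgroup $H$ of a group $\Gamma$, let $R(\gamma)$ be the number of right cosets $Hy$ in $H\gamma H$. The pair $(\Gamma,H)$ is a *Hecke pair* if every $R(\gamma)$ is finite. Write $[\gamma]$ for the indicator function of $H\gamma H$. The *Hecke algebra* $\mathcal H(\Gamma,H)$ is the complex span of these functions. It is a \*-algebra with unit $I=[1]$ under

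$$
(ff')(\gamma)=\sum_{Hy\in H\backslash\Gamma}f(\gamma y^{-1})f'(y),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})};
$$

see [BC, K]. Clearly $\operatorname{supp}(ff')\subseteq\operatorname{supp}f\cdot\operatorname{supp}f'$.

Let a semigroup $S$ act on a unital \*-algebra $A$ by \*-endomorphisms $\alpha_s$. A *covariant pair* in a unital \*-algebra $B$ consists of a unital \*-homomorphism $\pi:A\to B$ and elements $V_s\in B$ such that

$$
V_s^*V_s=1,\qquad V_sV_t=V_{st},\qquad V_s\pi(a)V_s^*=\pi(\alpha_s(a)).
$$

The crossed product $A\rtimes_\alpha S$ is the unital \*-algebra with a universal covariant pair.

**Hypotheses.** Let $\Gamma=N\rtimes G$, and let $H\subseteq N$ be a subgroup such that $(N,H)$ is a Hecke pair. Let $S\subseteq G$ be a subsemigroup with $G=S^{-1}S$. Assume that $s^{-1}Hs$ is a finite-index subgroup of $H$ for every $s\in S$. These are the hypotheses of [LL, Theorem 1.9], where $H$ is called $\Gamma_0$. All references to [LL] are to the 2001 arXiv text.

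**Theorem 1.** *The pair $(\Gamma,H)$ is a Hecke pair, and $R(s)=[H:s^{-1}Hs]$ for $s\in S$. Put $\mathcal H=\mathcal H(\Gamma,H)$ and $A=\mathcal H(N,H)$. For $s\in S$ and $x\in N$, put $\mu_s=R(s)^{-1/2}[s]$ and $e(x)=[x]$.*

**(a)** *The following relations hold in $\mathcal H$:*

- $(\mathfrak h_1)$ $\ \mu_s^*\mu_s=I$ *and* $\mu_s\mu_t=\mu_{st}$;
- $(\mathfrak h_2)$ $\ e(1)=I$, $\ e(x)^*=e(x^{-1})$, *and the $e(x)$ multiply as the $[x]$ do in $A$;*
- $(\mathfrak h_3)$ $\ \mu_se(x)\mu_s^*=R(s)^{-1}\sum_{\{[y]\,:\,[s^{-1}ys]=[x]\}}e(y)$.

**(b)** *The right side of $(\mathfrak h_3)$ defines an action $\alpha$ of $S$ on $A$ by injective corner endomorphisms. The algebra $\mathcal H$ is canonically isomorphic to $A\rtimes_\alpha S$, and to the universal unital \*-algebra with presentation $(\mathfrak h_1,\mathfrak h_2,\mathfrak h_3)$.*

**(c)** *The set $\{R(x)^{-1}\mu_t^*e(x)\mu_s: s,t\in S,\ x\in N\}$ is a linear basis of $\mathcal H$. The unscaled set $\{\mu_t^*e(x)\mu_s\}$ is a linear basis if and only if*

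$$
R(gxg^{-1})=R(x)\quad\text{for all }g\in G,\ x\in N. \tag{$*$}
$$

Condition $(*)$ holds, for instance, when $H$ is normal in $N$.

Theorem 1 differs from [LL, Theorem 1.9] only in (c). There the unscaled set is said always to be a basis, which is false (Example 2). Part (c) proves that assertion in every case where it is true, and repairs it in all other cases.

## 2. Previous work and what is new

Special cases of (b) are due to Laca and Raeburn [LR] for the Bost–Connes algebra, to Arledge, Laca and Raeburn [ALR], and to Brenken [Br]. The general theorem is from [LL], to which errata [LLe] were later published. Baumgartner et al. [B+] extended it to non-split extensions using twisted crossed products. For $H$ normal in $N$, Exel [E] gave a description by twisted partial actions.

There are two established ways to prove an isomorphism such as (b). Both map the universal algebra onto the concrete one and then prove injectivity.

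1. **Comparing monomials** [LL, LvF]. One shows that monomials span the crossed product and that their images form a basis of $\mathcal H$. Different triples $(t,x,s)$ can have the same image, so one must also show that these coincidences already hold in the crossed product. The 2001 proof omits this last check. It also uses the identity $R(\sigma^{-1}\gamma)=R(\gamma)$ of [LL, Lemma 1.3], which fails for $\gamma=\sigma$ when $R(\sigma)>1$.

2. **Comparing graded components** [AGGP]. Ara, González-Barroso, Goodearl and Pardo derive a product formula for monomials in the universal ring, deduce that they span, and construct a grading of that ring. Injectivity can then be tested degree by degree. Their Lemma 2.4 recognises $\mathbb Z$-graded rings in this way, and their Section 3 treats corners of skew group rings over groups $S^{-1}S$.

**The new proof goes in the opposite direction.** Given a covariant pair $(\pi,V)$, we write down its extension to $\mathcal H$:

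$$
\Phi(f)=V_t^*\,\pi(\mu_tf\mu_s^*)\,V_s\qquad\text{for }f\text{ supported in }Nt^{-1}s.
$$

Each required property of $\Phi$ takes one line to check. Nothing has to be proved about the universal algebra, so the product formula, spanning theorem, grading theorem and injectivity argument all disappear. Part (b) also becomes independent of (c).

The other parts are short too. The convolution computations omitted in [LL] reduce to the fact that multiplying by $[s]$ translates a function. The basis lemma is replaced by one application of the classical degree homomorphism. The proof uses nothing beyond the definitions in §1.

The use of a grading with homogeneous one-sided units should be credited to [AGGP]. Passing to common denominators is the usual device of Ore localisation, used for isometries in [L].

I have not had access to the full texts of [LLe] and [B+], so the comparison of proofs above does not cover them. In particular, I claim no priority for noticing the error in the basis statement or for the rescaling in (c). As I recall, the same normalisation appears in [LvF]. I have not seen the criterion $(*)$ or Proposition 5 elsewhere.

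## 3. Proof of Theorem 1

Call $t\in S$ a *denominator* of $g\in G$ if $tg\in S$. Every $g$ has a denominator, and if $t$ is one then so is $rt$ for each $r\in S$. Any $t,t'\in S$ have a common left multiple, since writing $tt'^{-1}=r^{-1}r'$ with $r,r'\in S$ gives $rt=r't'$. Hence:

> **(D)** Any two elements of $G$ have a common denominator. A function on the denominators of $g$ that is unchanged by all substitutions $t\mapsto rt$, $r\in S$, is constant.

### Step 1. The Hecke condition and the relations

Since $s^{-1}Hs\subseteq H$, we have

$$
HsH=sH,\qquad Hs^{-1}H=Hs^{-1}.
$$

Thus $R(s^{-1})=1$ and $R(s)=|H\backslash sH|=[H:s^{-1}Hs]$. If $H\gamma H=\bigcup_iH\gamma_i$ and $H\delta H=\bigcup_jH\delta_j$, then $H\gamma\delta H\subseteq\bigcup_{i,j}H\gamma_i\delta_j$, so $R(\gamma\delta)\le R(\gamma)R(\delta)$. As $\Gamma=S^{-1}NS$, the pair $(\Gamma,H)$ is a Hecke pair.

The functions in $\mathcal H$ supported in $N$ form the \*-algebra $A$. This is $(\mathfrak h_2)$.

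The function $[s]^*$ is the indicator of the single right coset $Hs^{-1}$, so the sum defining $f[s]^*$ has one term. This gives the first formula below, and taking adjoints gives the second:

$$
(f[s]^*)(\gamma)=f(\gamma s),\qquad ([s]f)(\gamma)=f(s^{-1}\gamma).
$$

So $[s][x][s]^*$ is the indicator of $\{y:s^{-1}ys\in HxH\}$, which is $(\mathfrak h_3)$. Likewise $[s][t]=1_{stH}=[st]$. Finally, $Hs^{-1}y=H$ for $y\in sH$, so

$$
[s]^*[s]=\sum_{Hy\subseteq sH}1_{Hs^{-1}y}=R(s)I. \tag{1}
$$

Applying (1) to $[st]=[s][t]$ gives $R(st)=R(s)R(t)$, and $(\mathfrak h_1)$ follows. This proves (a).

### Step 2. The action

Let $\mathcal H_g$ consist of the functions in $\mathcal H$ supported in $Ng$. Each double coset lies in one coset of $N$, so

$$
\mathcal H=\bigoplus_{g\in G}\mathcal H_g,\qquad \mathcal H_g\mathcal H_{g'}\subseteq\mathcal H_{gg'},\qquad \mathcal H_g^*=\mathcal H_{g^{-1}},\qquad \mathcal H_1=A,\qquad \mu_s\in\mathcal H_s.
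$$

Hence $\mu_sA\mu_s^*$ and $\mu_s^*A\mu_s$ lie in $A$. Put $\alpha_s(a)=\mu_sa\mu_s^*$ and $p_s=\alpha_s(I)$. By $(\mathfrak h_1)$ we have $\alpha_s\alpha_t=\alpha_{st}$, and $\alpha_s$ is a \*-isomorphism of $A$ onto the corner $p_sAp_s$, with inverse $a\mapsto\mu_s^*a\mu_s$. By $(\mathfrak h_3)$, this is the action in (b). The inclusion $A\subseteq\mathcal H$ and the $\mu_s$ form a covariant pair.

### Step 3. The universal property

Let $(\pi,V)$ be a covariant pair in $B$. We show that there is a unique \*-homomorphism $\Phi:\mathcal H\to B$ with $\Phi|_A=\pi$ and $\Phi(\mu_s)=V_s$.

For $f\in\mathcal H_g$, choose a denominator $t$ of $g$ and put $s=tg$. Then $\mu_tf\mu_s^*\in A$ and $f=\mu_t^*(\mu_tf\mu_s^*)\mu_s$. So the only possible definition is

$$
\Phi(f)=V_t^*\,\pi(\mu_tf\mu_s^*)\,V_s. \tag{2}
$$

*It is well defined.* For $r\in S$, covariance gives

$$
V_{rt}^*\,\pi(\mu_{rt}f\mu_{rs}^*)\,V_{rs}
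=V_t^*V_r^*\,V_r\pi(\mu_tf\mu_s^*)V_r^*\,V_rV_s
=V_t^*\,\pi(\mu_tf\mu_s^*)\,V_s.
$$

By (D), formula (2) is independent of $t$. It is linear on each $\mathcal H_g$, and so defines a linear map on $\mathcal H$.

*It preserves adjoints.* The adjoint of (2) is formula (2) for $f^*$, with denominator $s$.

*It is multiplicative.* Let $f'\in\mathcal H_{g'}$. Choose a common denominator $t$ of $g$ and $gg'$, and put $s=tg$ and $u=tgg'$. Since $V_sV_s^*=\pi(\mu_s\mu_s^*)$,

$$
\Phi(f)\Phi(f')
=V_t^*\,\pi(\mu_tf\mu_s^*\cdot\mu_s\mu_s^*\cdot\mu_sf'\mu_u^*)\,V_u
=V_t^*\,\pi(\mu_tff'\mu_u^*)\,V_u=\Phi(ff').
$$

*It extends $(\pi,V)$.* For $a\in A$ and $s,t\in S$,

$$
\Phi(a)=V_t^*\pi(\alpha_t(a))V_t=\pi(a),\qquad
\Phi(\mu_s)=V_t^*\pi(p_{ts})V_{ts}=V_t^*V_{ts}=V_s.
$$

Thus $\mathcal H$ has the universal property that defines $A\rtimes_\alpha S$.

The distinct $[x]$ form a basis of $A$. So a family in $B$ that is indexed by these double cosets and satisfies $(\mathfrak h_2)$ is the same thing as a unital \*-homomorphism $A\to B$. Relations $(\mathfrak h_1)$ and $(\mathfrak h_3)$ then say exactly that we have a covariant pair. Hence $\mathcal H$ is also universal for the three relations. This proves (b).

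### Step 4. The basis

Put $\deg f=\sum_{H\gamma\in H\backslash\Gamma}f(\gamma)$, so that $\deg[\gamma]=R(\gamma)$. Right multiplication permutes $H\backslash\Gamma$, so summing the convolution formula gives $\deg(ff')=\deg f\,\deg f'$.

Let $\gamma=t^{-1}xs$ and $g=t^{-1}s$. The function $\mu_t^*e(x)\mu_s$ is supported in $Ht^{-1}\cdot HxH\cdot sH=H\gamma H$, so it is a multiple of $[\gamma]$. Taking degrees identifies the multiple:

$$
\frac{\mu_t^*e(x)\mu_s}{R(x)}=\Big(\frac{R(s)}{R(t)}\Big)^{1/2}\frac{[\gamma]}{R(\gamma)}. \tag{3}
$$

By (D) and multiplicativity of $R$ on $S$, the ratio $R(s)/R(t)$ depends only on $g$. So the right side of (3) depends only on $H\gamma H$. Every double coset occurs, because $\Gamma=S^{-1}NS$. The scaled set therefore consists of exactly one nonzero multiple of each $[\gamma]$, and is a basis.

It also follows that the unscaled set is a basis exactly when $R(x)$ is determined by the double coset of $t^{-1}xs$.

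Suppose it is so determined. The identity $t^{-1}xs=(rt)^{-1}(rxr^{-1})(rs)$ gives $R(rxr^{-1})=R(x)$ for $r\in S$. Since $S$ generates $G$, this is $(*)$.

Conversely, assume $(*)$. Since $\gamma g^{-1}=t^{-1}xt$ and $g^{-1}\gamma=s^{-1}xs$, we get

$$
R(x)=R(\gamma g^{-1})=R(g^{-1}\gamma).
$$

Thus $R(x)$ is a function of $\gamma$. The middle expression shows that this function is left $H$-invariant, and the last shows that it is right $H$-invariant. This proves (c) and the theorem. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### The rescaling is necessary

**Example 2.** Let $\Gamma$ be the group of maps $z\mapsto az+b$ with $a\in\mathbb Q^\times$ and $b\in\mathbb Q$. Take

$$
N=\{\pm z+b:b\in\mathbb Q\},\quad H=\{\pm z+b:b\in\mathbb Z\},\quad G=\{az:a>0\},\quad S=\{z/n:n=1,2,\dots\}.
$$

The integer translations are normal in $N$ and have index $2$ in $H$, so $(N,H)$ is a Hecke pair. For $s(z)=z/n$, the subgroup $s^{-1}Hs=\{\pm z+b:b\in n\mathbb Z\}$ has index $n$ in $H$. So the hypotheses hold.

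Take $s(z)=z/3$ and $x(z)=z+1/3$. Then $HxH=Hx\sqcup Hx^{-1}$, so $R(x)=2$, while $s^{-1}xs\in H$. By (3),

$$
\mu_s^*e(x)\mu_s=2I,\qquad \mu_s^*e(1)\mu_s=I.
$$

The unscaled set contains both $I$ and $2I$, so it is not a basis.

### Non-split extensions

The same proof gives a twisted crossed product description of the kind obtained in [B+].

Let $H\subseteq N\trianglelefteq\Gamma$ with $(N,H)$ a Hecke pair, and let $\Gamma/N=S^{-1}S$ for a subsemigroup $S$. Suppose each $s\in S$ has a lift $\hat s\in\Gamma$ such that $\hat s^{-1}H\hat s$ is a finite-index subgroup of $H$. As in Steps 1 and 2, $(\Gamma,H)$ is a Hecke pair, $\mathcal H$ is graded by $\Gamma/N$, and $\mu_s=R(\hat s)^{-1/2}[\hat s]$ is an isometry in $\mathcal H_s$. Put $w_{r,s}=\mu_r\mu_s\mu_{rs}^*\in A$, so that $\mu_r\mu_s=w_{r,s}\mu_{rs}$.

**Proposition 3.** *The algebra $\mathcal H$ is universal for pairs consisting of a unital \*-homomorphism $\pi$ of $A$ and isometries $V_s$ satisfying*

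$$
V_s\pi(a)V_s^*=\pi(\mu_sa\mu_s^*),\qquad V_rV_s=\pi(w_{r,s})V_{rs}.
$$

*Proof.* Define $\Phi$ by (2). Step 3 used the semigroup laws for $\mu$ and $V$ in only two places. The first was independence of the denominator. Since $w_{r,s}^*\mu_r\mu_s=\mu_{rs}$, we now have

$$
V_t^*\pi(\mu_tf\mu_s^*)V_s
=(V_rV_t)^*\,\pi(\mu_r\mu_tf\mu_s^*\mu_r^*)\,V_rV_s
=V_{rt}^*\,\pi(\mu_{rt}f\mu_{rs}^*)\,V_{rs}.
$$

The second was the value on $\mu_s$, which is now $V_t^*\pi(w_{t,s})V_{ts}=V_t^*V_tV_s=V_s$. ∎

### Enveloping C\*-algebras

We return to the hypotheses of §1. A unital \*-algebra *has an enveloping C\*-algebra* if $\|a\|_u=\sup_\rho\|\rho(a)\|$ is finite for every $a$, where $\rho$ runs over unital \*-representations by bounded operators. For a Hecke algebra, the resulting Hausdorff completion is written $C_u^*(\Gamma,H)$.

**Corollary 4.** *If $C_u^*(N,H)$ exists, then so does $C_u^*(\Gamma,H)$. It is canonically isomorphic to the C\*-crossed product $C_u^*(N,H)\rtimes_\alpha S$, and to the universal unital C\*-algebra for $(\mathfrak h_1,\mathfrak h_2,\mathfrak h_3)$.*

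*Proof.* The elements $\mu_t^*a\mu_s$ with $a\in A$ span $\mathcal H$. In every representation such an element has norm at most $\|a\|_u$, computed in $A$. So $C_u^*(\Gamma,H)$ exists.

Each $\alpha_s$ is contractive for $\|\cdot\|_u$, because $\rho\circ\alpha_s$ is a unital representation on the range of $\rho(p_s)$. So $\alpha$ extends to $C_u^*(N,H)$. By continuity, $A$ and $C_u^*(N,H)$ have the same covariant pairs in C\*-algebras. By Theorem 1(b), the three C\*-algebras have the same universal property. ∎

Theorem 1.11 of [LL] also asserts the converse existence statement. That statement is false.

**Proposition 5.** *There are $N,G,H,S$ satisfying the hypotheses of §1 for which $C_u^*(\Gamma,H)$ exists and $C_u^*(N,H)$ does not.*

The construction combines two phenomena found by Hall [Ha]: Hecke algebras with no enveloping C\*-algebra, and the existence of one when the group is directed.

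*Proof.* Let $L$ be the automorphism group of the $3$-regular tree, and fix a vertex $o$. For $k\in\mathbb N=\{0,1,\dots\}$, let $U_k$ be the pointwise stabiliser of the ball of radius $k$ about $o$. Each $U_k$ has finite index in $U_0$, and each conjugate of $U_k$ contains $U_m$ for all large $m$.

The algebra $\mathcal H(L,U_0)$ has as a basis the self-adjoint indicators $T_n$ of the sets $\{g:d(o,go)=n\}$. Counting neighbours gives

$$
T_1^2=T_2+3T_0,\qquad T_1T_n=T_{n+1}+2T_{n-1}\quad(n\ge2).
$$

So $\mathcal H(L,U_0)$ is the polynomial algebra $\mathbb C[T_1]$.

*The groups.* Let $J=\mathbb N\times\mathbb N$ and $\ell(k,j)=k$. Let $M$ be the set of functions $J\to\mathbb N$ that agree with $\ell$ outside a finite set. Using finitely supported products, put

$$
N=\bigoplus_{i\in J}L,\qquad H_m=\bigoplus_{i\in J}U_{m(i)}\quad(m\in M),\qquad H=H_\ell.
$$

Let $G$ be the group of permutations $g$ of $J$ with $\ell\circ g\in M$. It acts on $N$ by $(gxg^{-1})_i=x_{g^{-1}i}$, and then $g^{-1}Hg=H_{\ell\circ g}$. Put $\Gamma=N\rtimes G$ and $S=\{s\in G:s^{-1}Hs\subseteq H\}$. For $s\in S$ the index $[H:s^{-1}Hs]$ is finite, since only finitely many coordinates change. Every $m\in M$ has all its fibres countably infinite, so $m=\ell\circ g$ for some $g\in G$.

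Let $\gamma\in\Gamma$. The group $\gamma H\gamma^{-1}$ is a restricted product of conjugates of groups $U_k$, and it differs from $H$ in only finitely many coordinates. So $H\cap\gamma H\gamma^{-1}$ contains some $H_m$ with $m\in M$. Therefore

$$
t^{-1}Ht\subseteq H\cap\gamma H\gamma^{-1}\quad\text{for some }t\in S.
$$

In particular $R(\gamma^{-1})=[H:H\cap\gamma H\gamma^{-1}]$ is finite, so $(\Gamma,H)$ and $(N,H)$ are Hecke pairs. Moreover, $\sigma=t\gamma$ satisfies $\sigma^{-1}H\sigma\subseteq H$. Taking $\gamma\in G$ shows that $G=S^{-1}S$. Thus all the hypotheses hold.

*$C_u^*(\Gamma,H)$ exists.* Take $\gamma,t,\sigma$ as above. Computation (1) applies to $\sigma$, so both $[t]$ and $[\sigma]$ are scalar multiples of isometries. The product $[t]^*[\sigma]$ has nonzero degree and is supported in $Ht^{-1}\sigma H=H\gamma H$. Hence $[\gamma]$ is a scalar multiple of it, and has norm bounded uniformly over all representations.

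*$C_u^*(N,H)$ does not exist.* Splitting off the coordinate $(0,0)$ gives $(N,H)=(L\times N',U_0\times H')$, and so

$$
\mathcal H(N,H)=\mathbb C[T_1]\otimes\mathcal H(N',H').
$$

The second factor acts by convolution on $\ell^2(H'\backslash N')$, and this is a unital \*-representation by bounded operators [BC, Proposition 3]. Tensor it with the \*-character $T_1\mapsto\lambda$, where $\lambda\in\mathbb R$. The image of $T_1\otimes I$ then has norm $|\lambda|$, which is arbitrarily large. ∎
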